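\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\boldsymbol A}
\newcommand{\F}{\boldsymbol F}
\newcommand{\q}{\boldsymbol q}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\HN}{\mathcal H^N}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
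\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Germs and monotone evolutions]{Multidimensional conservation laws with discontinuous flux: existence for arbitrary germs and classification of monotone evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar conservation laws in several space dimensions whose flux is an $SBV$ function of space and time. We prove that every measurable choice of maximal dissipative germs on a rectifiable set, with summable entropy defect, gives a well-posed Cauchy problem. No nonlinearity of the flux is needed. For genuinely nonlinear fluxes we prove the converse: every order-preserving evolution of weak solutions with finite entropy defect arises in this way, the rectifiable set being part of the conclusion. An application to the compactness of these evolutions is given.
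\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for
\begin{equation}\label{eq}
u_t+\Div_x\F(t,x,u)=0\qquad\text{in }(s,+\infty)\times\R^N,
\end{equation}
where $\F$ is Lipschitz in $u$ and only a special function of bounded variation in $(t,x)$. Setting $z=(t,x)$ and $\A=(u,\F)$, we write \eqref{eq} as $\Div_z\A(z,u)=0$. Solutions take values in an invariant interval, normalized to be $[0,1]$. We ask which interface conditions make the problem well posed, and whether these conditions account for all its monotone solution operators.

\medskip

Where the flux jumps, Kruzhkov's inequalities \cite{Kru} do not select a solution, and different models call for different additional conditions. In one space dimension Andreianov, Karlsen and Risebro \cite{AKR} organized these conditions through the notion of \emph{germ}; see also \cite{GNPT}. A germ is a set $\G$ of pairs of traces $(u^-,u^+)$, satisfying the Rankine--Hugoniot relation, for which the interface term in the $L^1$ estimate is nonpositive. Germs for which every Riemann problem can be solved generate contractive semigroups. Cardaliaguet \cite{Car} proved a converse, for one interface point, strictly concave fluxes and scale invariant semigroups. Germs also describe flux constraints at points where the flux is continuous \cite{CG}, and such points may move \cite{Syl}.

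In several dimensions the discontinuities of an $SBV$ flux form a rectifiable set $\cN$, which may be dense and have infinite measure. Under a genuine nonlinearity assumption, Crasta, De Cicco, De Philippis and Ghiraldin \cite{CDDG} showed that weak entropy solutions have generalized traces on $\cN$. They deduced that, for any family $\G=\{\G_z\}_{z\in\cN}$ of germs, at most one solution has its traces in $\G_z$. They left the existence of these \emph{$\G$-entropy solutions} open, see \cite[Remark 2.10]{CDDG}. The multidimensional existence results known to us concern one germ, the vanishing viscosity germ, on regular interfaces \cite{AKR1,AM,Mit1,Mit2}. The most recent, due to Mitrovi\'c \cite{Mit2}, needs no nonlinearity and treats time independent, piecewise $C^2$ fluxes, which jump on a locally finite family of $C^2$ hypersurfaces meeting in a negligible set.

\medskip

Our first result solves the existence problem of \cite{CDDG}; see Theorem \ref{t:ex} for the full statement. The \emph{defect} of a solution or of a germ measures the amount by which it violates Kruzhkov's inequalities.

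\begin{theorem}[Existence for arbitrary germs]\label{i:ex}
Let $\cN$ be any rectifiable set containing the jumps of the flux, and let $\G$ be any measurable field of maximal germs on $\cN$ with locally summable defect. Then for every initial datum there is a unique $\G$-entropy solution.
\end{theorem}

No nonlinearity of $\F$ is required, the interface may move, and $\G_z$ need have no continuity in $z$.

The second result shows that nothing is gained by allowing sets which are not rectifiable. Suppose that a weak solution satisfies
\begin{equation}\label{i:def}
\Div_z\big(\sign(u-k)[\A(z,u)-\A(z,k)]\big)+\sign(u-k)\Div^a_z\A(z,k)\le\mu\qquad\forall k\in[0,1].
\end{equation}
The weak entropy solutions of \cite{CDDG} are those for which $\mu$ is concentrated on $\cN$. Now let $\mu$ be an arbitrary Radon measure; see Theorem \ref{t:str}.

\begin{theorem}[Rectifiability of the defect]\label{i:str}
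If the flux is genuinely nonlinear, then \eqref{i:def} remains true when $\mu$ is replaced by its restriction to a rectifiable set depending only on $\mu$ and $\F$.
\end{theorem}

This leads to the converse of Theorem \ref{i:ex}, see Theorem \ref{t:cl}. Neither the location nor the dimension of the interface is prescribed, and no invariance is assumed.

\begin{theorem}[Classification]\label{i:cl}
Let the flux be genuinely nonlinear. Every order-preserving evolution whose trajectories are weak solutions satisfying \eqref{i:def}, with a common $\mu$, is generated by a field of maximal germs on a rectifiable set. On this set the field is determined almost everywhere by the evolution.
\end{theorem}

It follows that the class is closed under passage to the limit (Theorem \ref{t:co}). If one smooths the flux, or lets interfaces and germs oscillate with bounded total defect, then along a subsequence the solutions converge, for all data at once, to the $\G$-entropy solutions of a single field $\G$. For germs arising from homogenization at a road junction see \cite{CFM}.

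\medskip

To prove Theorem \ref{i:ex} we cover $\cN$ by disjoint $C^1$ disks and cut space-time along finitely many of them. We then solve an elliptic regularization in which the two faces of each cut exchange the Godunov flux of the germ. Since no compactness is available, the limit is measure-valued in the sense of DiPerna \cite{DiP}, and the interface condition survives only as an inequality between weak traces. We show that this is enough for a Kato inequality, and prove afterwards that the traces are strong. Away from the cuts, the doubling of variables follows \cite{CDDG}, which builds on \cite{Amb}.

For Theorem \ref{i:str}, on the part of dimension $N$ we adapt the blow-up analysis of De Lellis, Otto and Westdickenberg \cite{DLOW}. On the remaining part we use De Giorgi's iteration, which Silvestre \cite{Sil} applied to conservation laws, here with measure data. It shows that at each point entropy is produced at one level $k$ at most, and a bound uniform in $k$ then forces the production to be nonpositive.

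\medskip

Section \ref{s:main} contains the assumptions and the precise statements. Sections \ref{s:germ} and \ref{s:kato} deal with germs, traces and the Kato inequality. Theorem \ref{t:ex} is proved in Section \ref{s:ex}, Theorem \ref{t:str} in Section \ref{s:str}, and Theorems \ref{t:cl} and \ref{t:co} in Section \ref{s:cl}.

\section{Assumptions on the flux and main results}\label{s:main}

We set $n=N+1\ge2$ and $\Omega_s=(s,+\infty)\times\R^N$. We denote by $X$ the set of measurable functions $\R^N\to[0,1]$, with the topology of $L^1_\loc$. A Borel set in $\R^n$ is \emph{rectifiable} if countably many $C^1$ hypersurfaces cover it up to an $\HN$-null set. On such sets ``a.e.'' refers to $\HN$. For $BV$ functions and densities of measures we use \cite{AFP}.

\subsection{Structural assumptions}
Let $\F:\R^n\times[0,1]\to\R^N$ and $\A(z,v)=(v,\F(z,v))$. We always assume:
\begin{enumerate}
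\item[(H1)] $|\A(z,v)|\le M$ and $|\A(z,v)-\A(z,v')|\le M|v-v'|$.
\item[(H2)] $\A(\cdot,v)\in SBV_\loc(\R^n;\R^n)$ for every $v$. Its approximate gradient $\nabla\A(z,v)$ can be chosen continuous in $v$, and $|\nabla\A(z,v)|\le g(z)$ with $g\in L^1_\loc$.
\item[(H3)] There is a Radon measure $\sigma$ such that $|D^s\A(\cdot,v)|\le\sigma$ for every $v$.
\item[(H4)] $\Div_x\F(\cdot,0)\le0\le\Div_x\F(\cdot,1)$ in the sense of distributions.
\end{enumerate}
The first three conditions follow from the structural assumptions of \cite{CDDG}. The last one makes $[0,1]$ invariant. We write $d(z,v)={\rm tr}\,\nabla\A(z,v)=\Div^a_z\A(z,v)$.

By (H1), the jump sets of the functions $\A(\cdot,v)$ with $v$ rational cover those of all the others up to $\HN$-null sets. We call \emph{interface} any rectifiable set $\cN$ containing them; it may also contain points where the flux is continuous. We may assume that $\sigma\ll\HN\res\cN$ for every interface. At $\HN$-a.e.\ point outside $\cN$ the flux has an approximate limit, uniformly in $v$. If $\Sigma$ is a rectifiable set with unit normal $\nu$, then for a.e.\ $z\in\Sigma$ there are traces $\A^\pm(z,\cdot)$ such that
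\[
\lim_{r\to0}\fint_{B_r^\pm(z)}\sup_v|\A(y,v)-\A^\pm(z,v)|\,dy=0,\qquad B^\pm_r(z)=\{y\in B_r(z):\pm(y-z)\cdot\nu(z)>0\}.
\]
We set $f^\pm_z(v)=\A^\pm(z,v)\cdot\nu(z)$ and often omit $z$. By (H4),
\begin{equation}\label{conf}
f^+(0)\le f^-(0),\qquad f^-(1)\le f^+(1).
\end{equation}
The entropy fluxes are
\[
\q(z,u,k)=\sign(u-k)[\A(z,u)-\A(z,k)],\qquad q^\pm_z(u,k)=\sign(u-k)[f_z^\pm(u)-f_z^\pm(k)].
\]
They are symmetric and Lipschitz in $(u,k)$.

Only where it is stated do we use the following condition of genuine nonlinearity, taken from \cite{LPT}.
\begin{enumerate}
\item[(GNL)] There is $\alpha\in(0,1]$ such that, for a.e.\ $z$, the function $\partial_v\A(z,\cdot)$ is $M$-Lipschitz and
\[
\mathcal L^1(\{v:|\partial_v\A(z,v)\cdot\xi|<\eps\})\le M\eps^\alpha\qquad\forall\,\xi\in S^{n-1},\ \eps>0.
\]
\end{enumerate}
The curves satisfying these bounds and (H1) form a compact subset of $C^1([0,1];\R^n)$, so traces and approximate limits inherit (GNL). All the assumptions hold, for instance, for $\F(z,v)=w(z)(1-v)(v,v^2,\dots,v^N)$ with $w\in SBV_\loc$ and $1\le w\le2$.

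\subsection{Main results}

\begin{definition}[Defect]
A function $u$ from an open set to $[0,1]$ has \emph{defect} $\mu$, where $\mu\ge0$ is a Radon measure, if
\begin{equation}\label{def}
\eta_k:=\Div\q(z,u,k)+\sign(u-k)\,d(z,k)\le\mu\qquad\forall k\in[0,1].
\end{equation}
A \emph{weak entropy solution} (WES) relative to an interface $\cN$ is a distributional solution of \eqref{eq} which has a defect concentrated on $\cN$.
\end{definition}

\begin{definition}[Traces]\label{d:tr}
Let $\Psi^\pm_z(v)=\int_0^v|(f^\pm_z)'|$. We say that $u$ has \emph{traces} $(u^-,u^+)$ at $z\in\Sigma$ if
\begin{equation}\label{tr}
\lim_{r\to0}\fint_{B_r^\pm(z)}|\Psi_z^\pm(u(y))-\Psi_z^\pm(u^\pm)|\,dy=0.
\end{equation}
\end{definition}

If $f^\pm$ is constant on no interval, these are the usual strong traces. In general $u^\pm$ is determined up to an interval on which $f^\pm$ is constant, as in \cite{Pan2,Mit2}. This ambiguity does not affect $q^\pm$, and we choose the smallest value.

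For $p=(a,b)$ and $p'=(a',b')$ in $[0,1]^2$ let
\[
W_z(p,p')=q^+_z(b,b')-q^-_z(a,a').
\]
Reversing $\nu$ exchanges the entries of the pairs and leaves $W$ unchanged.

\begin{definition}[Germs]
A \emph{germ} at $z$ is a set $\G\subset[0,1]^2$ such that $f_z^-(a)=f_z^+(b)$ for all $(a,b)\in\G$ and $W_z\le0$ on $\G\times\G$. It is \emph{maximal} if no other germ contains it. A field $\G=\{\G_z\}_{z\in\cN}$ is \emph{measurable} if $z\mapsto\dist(p,\G_z)$ is measurable for every $p$. It is \emph{admissible} if, in addition, $\G_z$ is maximal for a.e.\ $z$ and
\[
\delta(z):=\sup\{W_z(p,(k,k))\vee0:\ p\in\G_z,\ k\in[0,1]\}\in L^1_\loc(\HN\res\cN).
\]
A \emph{$\G$-entropy solution} is a function $u\in C([s,+\infty);X)$ which is a WES in $\Omega_s$ and has traces $(u^-,u^+)\in\G_z$ at a.e.\ $z\in\cN\cap\Omega_s$.
\end{definition}

Under the assumptions of \cite{CDDG} this is the notion introduced there, with continuity in $L^1_\loc$ instead of $L^1$.

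\begin{theorem}[Existence and uniqueness]\label{t:ex}
Let $\G$ be an admissible field on an interface $\cN$. For every $s\in\R$ and $u_0\in X$ there is a unique $\G$-entropy solution $u(t)=S^\G_{s,t}u_0$ with $u(s)=u_0$. It has defect $\delta\,\HN\res\cN$, and the maps $S^\G_{s,t}$ preserve order. If $u'$ is a $\G'$-entropy solution for another admissible field on $\cN$, then for $T>s$ and $R'=R+M(T-s)$
\begin{equation}\label{stab}
\int_{B_R}|u-u'|(T,x)\,dx\le\int_{B_{R'}}|u-u'|(s,x)\,dx+\int_{\cN\cap([s,T]\times B_{R'})}\ \sup_{\G_z\times\G'_z}(W_z\vee0)\,d\HN .
\end{equation}
\end{theorem}

\begin{remark}
If $\HN\res\cN$ is locally finite, every measurable field of maximal germs is admissible. In general the assumptions on $\G$ cannot be weakened in any essential way. Indeed, suppose that WES with a common defect and with traces in some germs $\G^0_z$ exist for all $s$ and $u_0$. Then Propositions \ref{p:kato} and \ref{p:gen} show that all measurable maximal extensions of $\G^0$ agree a.e.\ and are admissible.
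\end{remark}

\begin{theorem}[Rectifiability of the defect]\label{t:str}
Assume {\rm(GNL)}, and let $u$ be a distributional solution of \eqref{eq} with defect $\mu$ in an open set. Let $\cN$ be an interface such that
\begin{equation}\label{maxN}
\mu(\Sigma\setminus\cN)=0\qquad\text{for every rectifiable set }\Sigma.
\end{equation}
Then $u$ has defect $\mu\res\cN$. In particular it is a WES relative to $\cN$.
\end{theorem}

An interface satisfying \eqref{maxN} always exists: one maximizes, among interfaces, a finite measure equivalent to $\mu$.

\begin{definition}[Monotone evolutions]
A \emph{monotone evolution with finite defect} is a family of order-preserving maps $S_{s,t}:X\to X$, $s\le t$, such that:
\begin{itemize}
\item[(i)] $S_{s,s}$ is the identity and $S_{\tau,t}S_{s,\tau}=S_{s,t}$ for $s\le\tau\le t$;
\item[(ii)] every trajectory $t\mapsto S_{s,t}u_0$ is continuous and solves \eqref{eq} in $\mathcal D'(\Omega_s)$;
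\item[(iii)] there is a Radon measure $\mu$ on $\R^n$ such that all trajectories have defect $\mu$.
\end{itemize}
\end{definition}

\begin{theorem}[Classification]\label{t:cl}
Assume {\rm(GNL)}. A family $S$ is a monotone evolution with finite defect if and only if $S=S^\G$ for an admissible field $\G$ on some interface $\cN$. Given $\cN$, the field is determined by $S$ up to an $\HN$-null set.
\end{theorem}

\begin{theorem}[Compactness]\label{t:co}
Let $\F$ satisfy {\rm(GNL)}. Let $\F_j$ satisfy {\rm(H1)--(H4)} with the same $M$ and with functions $g_j$, and let $\G^j$ be an admissible field for $\F_j$ on an interface $\cN_j$, with defect $\delta_j$. Assume that $\sup_v|\F_j-\F|\to0$ in $L^1_\loc$ and that the measures $g_j\Ln+\delta_j\HN\res\cN_j$ are locally uniformly bounded. Then there are a subsequence and an admissible field $\G$ for $\F$, on some interface, such that
\[
S^{\G^j}_{s,\cdot}u_0\to S^{\G}_{s,\cdot}u_0\quad\text{in }L^1_\loc(\Omega_s)\qquad\text{for all }s\in\R,\ u_0\in X.
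\]
\end{theorem}

The theorem applies in particular to Kruzhkov's solutions for any sequence of mollifications of $\F$ in $z$ by nonnegative kernels, with $\cN_j=\emptyset$.

\section{Maximal germs}\label{s:germ}

We call a function $c$ on a subset of $[0,1]^2$ \emph{monotone} if $c(a,b)\le c(a',b')$ whenever $a\le a'$ and $b\ge b'$. The Godunov fluxes
\[
G^\pm(a,b)=\min_{[a,b]}f^\pm\quad\text{if }a\le b,\qquad G^\pm(a,b)=\max_{[b,a]}f^\pm\quad\text{if }a\ge b,
\]
are continuous and monotone. We need to know that the Riemann problem can be solved for every maximal germ. The passage from a monotone function to a germ by means of Godunov fluxes, used below, goes back to \cite{AC,FIM}.

\begin{lemma}\label{l:germ}
Let $f^\pm$ be $M$-Lipschitz and satisfy \eqref{conf}, and let $\G^0$ be a germ. There are a maximal germ $\G\supset\G^0$ and a continuous function $h$ on $[0,1]^2$ with the following property. For every $(l,r)$ there is $(a,b)\in\G$ such that
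\begin{equation}\label{riem}
G^-(l,a)=f^-(a)=h(l,r)=f^+(b)=G^+(b,r),
\end{equation}
and, for every $k$,
\begin{equation}\label{riem2}
\sign(r-k)[h(l,r)-f^+(k)]\le q^+(b,k),\qquad\sign(l-k)[h(l,r)-f^-(k)]\ge q^-(a,k).
\end{equation}
If $f^\pm$ and the closure of $\G^0$ depend measurably on $z$, so do $\G$ and $h$, and $(a,b)$ can be chosen measurably whenever $(l,r)$ is measurable.
\end{lemma}

\begin{proof}
On pairs $p=(a,b)$ with $f^-(a)=f^+(b)$, let $c(p)$ be this common value. We have
\[
W(p,p')=[\sign(b-b')-\sign(a-a')]\,[c(p)-c(p')].
\]
Hence a set of such pairs is a germ if and only if $c$ is monotone on it. Define
\[
H(\tilde a,\tilde b)=\max\Big\{f^+(0)-M\tilde b,\ f^-(1)-M(1-\tilde a),\ \sup_{(a,b)\in\G^0}\big[c(a,b)-M(a-\tilde a)^+-M(\tilde b-b)^+\big]\Big\}.
\]
This function is Lipschitz and monotone. It equals $c$ on $\G^0$, because $c$ is monotone there and is an $M$-Lipschitz function of either entry alone. By \eqref{conf},
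\[
f^+(0)\le H(0,0)\le f^-(0),\qquad f^-(1)\le H(1,1)\le f^+(1).
\]
Fix $(l,r)$. It follows that $G^-(l,\tilde a)-H(\tilde a,\tilde b)$ is nonnegative for $\tilde a=0$ and nonpositive for $\tilde a=1$. Likewise $H(\tilde a,\tilde b)-G^+(\tilde b,r)$ is nonnegative for $\tilde b=0$ and nonpositive for $\tilde b=1$. By the Poincar\'e--Miranda theorem we can solve
\begin{equation}\label{pm}
G^-(l,\tilde a)=H(\tilde a,\tilde b)=G^+(\tilde b,r).
\end{equation}
Suppose that $l\le l'$ and $r\ge r'$, and that the value in \eqref{pm} is larger for $(l,r)$ than for $(l',r')$. The monotonicity of $G^\pm$ gives $\tilde a<\tilde a'$ and $\tilde b>\tilde b'$, against the monotonicity of $H$. So the value in \eqref{pm} is a well-defined monotone function $h(l,r)$. It is continuous because its graph is closed. The set
\[
\G=\{(l,r):f^-(l)=h(l,r)=f^+(r)\}
\]
is then a germ, and it contains $\G^0$.

Given a solution of \eqref{pm}, choose $a$ between $l$ and $\tilde a$ attaining the extremum $G^-(l,\tilde a)$, and $b$ between $\tilde b$ and $r$ attaining $G^+(\tilde b,r)$. Then \eqref{riem} holds, and \eqref{pm} holds with $(a,b)$ in place of $(l,r)$. Thus $(a,b)\in\G$.

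To prove maximality, suppose that $\G\cup\{(l,r)\}$ is a germ and take $(a,b)$ as above. If $c(a,b)>c(l,r)$, then $G^-(l,a)>G^-(l,l)$ and $G^+(b,r)>G^+(r,r)$. Hence $a<l$ and $b>r$, contradicting the monotonicity of $c$. The opposite inequality is excluded in the same way. So $h(l,r)=c(l,r)$, that is, $(l,r)\in\G$.

The factor $\sign(r-k)-\sign(b-k)$ vanishes unless $k$ lies between $b$ and $r$. In that case it has the sign of $r-b$, while $f^+(b)-f^+(k)$ has the opposite sign or vanishes, since $f^+(b)=G^+(b,r)$. This gives the first inequality in \eqref{riem2}, and the second is symmetric.

Finally, the supremum defining $H$ can be taken over countably many measurable selections. The other objects are obtained by solving equations with Carath\'eodory data on compact sets. The last assertion therefore follows from the theorems of Castaing and Filippov \cite[Chapter 8]{AF}.
\end{proof}

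\section{Traces and the Kato inequality}\label{s:kato}

Nonlinearity plays no role in this section. We first recall some facts from \cite[Section 3]{ACM}. Let $Y$ be a bounded field whose divergence is bounded above by a Radon measure. Then $\Div Y$ is a Radon measure, its local mass is controlled by these two bounds, and it vanishes on $\HN$-null sets. In particular we may, and do, assume that a defect concentrated on $\cN$ is absolutely continuous with respect to $\HN\res\cN$.

In suitable orthonormal coordinates $(y',y_n)$, a $C^1$ hypersurface is locally $\Sigma=\{\ell=0\}$, where $\ell=y_n-\gamma(y')$ and $|\nabla\gamma|\le1$. For an open cube $Q$ we consider the cylinder $U=\{y'\in Q,\ |\ell|<r_0\}$ and its halves $U^\pm=U\cap\{\pm\ell>0\}$, and we orient $\Sigma$ by $\nabla\ell$. The compact set $\{y'\in\overline Q,\ \ell=0\}$ is called a \emph{disk}. The field $Y$ has normal traces $\Tr^\pm Y$, bounded by $\|Y\|_\infty$, such that
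\begin{equation}\label{gg}
-\int_{U^\pm}Y\cdot\nabla\varphi=\int_{U^\pm}\varphi\,d\Div Y\pm\int_\Sigma\varphi\,\Tr^\pm Y\,d\HN\qquad\forall\varphi\in C^1_c(U).
\end{equation}
Each of the two formulas uses only the corresponding side of $\Sigma$. Together they give $\Div Y\res\Sigma=(\Tr^+Y-\Tr^-Y)\HN\res\Sigma$.

\begin{lemma}\label{l:disk}
A rectifiable subset of an open set $\Omega$ is covered, up to an $\HN$-null set, by countably many pairwise disjoint disks contained in $\Omega$.
\end{lemma}

\begin{proof}
Cover the set a.e.\ by $C^1$ hypersurfaces $\Sigma_m\subset\Omega$ of finite measure, each listed infinitely often. At step $m$ the union $K$ of the disks already chosen is compact, so $\Sigma_m\setminus K$ is a $C^1$ hypersurface. By Vitali's theorem it contains finitely many disjoint disks which cover it up to a set of measure less than $1/m$.
\end{proof}

A Young measure $\lambda=(\lambda_z)$ on $[0,1]$ has defect $\mu$ if \eqref{def} holds after integration in $u$ against $\lambda_z$. Functions are identified with Dirac masses. It is enough to check \eqref{def} for a dense set of $k$, or after averaging in $k$ over rational intervals. Indeed, for $k\in(0,1)$ one takes the mean of the limits from the two sides. For $k=0,1$ the one-sided limit suffices, since $d(z,0)\le0\le d(z,1)$.

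We write $T^\pm(z,k)=\Tr^\pm\langle\lambda,\q(\cdot,\cdot,k)\rangle(z)$, which is Lipschitz in $k$. A \emph{blow-up} of $\lambda$ at $z\in\Sigma$ is a weak$^*$ limit $\lambda^\infty$ of $y\mapsto\lambda_{z+ry}$ along a sequence $r\to0$. Let $H^\pm=\{\pm y\cdot\nu(z)>0\}$. The next lemma has an obvious counterpart in $U^-$.

\begin{lemma}[Weak traces]\label{l:weak}
Let $\lambda$ have a defect of finite mass in $U^+$. For a.e.\ $z\in\Sigma$, every blow-up satisfies
\begin{equation}\label{wt}
\langle\lambda^\infty_y,q^+_z(\cdot,k)\rangle=T^+(z,k)\qquad\text{for a.e.\ }y\in H^+\text{ and all }k.
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $z$ the flux has traces at $z$ and, for all rational $k$, $z$ is a Lebesgue point of $T^+(\cdot,k)$ and $|\Div\langle\lambda,\q(\cdot,\cdot,k)\rangle|(B_r(z)\cap U^+)=o(r^N)$. Blow up \eqref{gg} at such a point and differentiate in $k$. With $\ba(k)=\partial_v\A^+(z,k)$ and $S(y,k)=\langle\lambda_y^\infty,\sign(\cdot-k)\rangle$, we get for a.e.\ $k$
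\[
\int_{H^+}S(y,k)\,\ba(k)\cdot\nabla\varphi\,dy=\partial_kT^+(z,k)\int_{\partial H^+}\varphi\,d\HN\qquad\forall\varphi\in C^1_c(\R^n).
\]
If $\ba(k)\cdot\nu\ne0$, then $S(\cdot,k)$ is constant along lines which cross $\partial H^+$, and $-S\,\ba(k)\cdot\nu=\partial_kT^+$ a.e. If $\ba(k)\cdot\nu=0$, test functions supported in a thin layer around $\partial H^+$ give $\partial_kT^+=0$. In both cases the two sides of \eqref{wt} have the same derivative in $k$. Moreover, for each side the values at $k=0$ and $k=1$ add up to $f^+(1)-f^+(0)$, because $\q(z,u,0)+\q(z,u,1)=\A(z,1)-\A(z,0)$. Hence they agree.
\end{proof}

Let $\lambda_z^\pm$ be any one of the measures $\lambda^\infty_y$, $y\in H^\pm$, for which \eqref{wt} holds, and let $\chi^\pm(v)=\lambda_z^\pm((v,1])$. Since $\partial_kT^\pm=(f^\pm)'(1-2\chi^\pm)$, the function $\chi^\pm$ is independent of this choice a.e.\ on $\{(f^\pm)'\ne0\}$. For two Young measures we put
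\[
\Lambda^\pm(\lambda,\lambda')=\langle\lambda^\pm\otimes\lambda'^\pm,q^\pm\rangle,\qquad\text{so that}\quad\Lambda^\pm(\lambda,\lambda)=2\int_0^1(f^\pm)'\chi^\pm(1-\chi^\pm)\,dv.
\]
By the symmetry of $q^\pm$, these quantities depend only on the weak traces of $\lambda$ and $\lambda'$.

For a function $u$ we have the following criterion:
\begin{equation}\label{crit}
(f^+)'\chi^+(1-\chi^+)=0\ \text{ a.e.\ in }[0,1]\quad\Longrightarrow\quad u\text{ has a trace }u^+\text{ at }z,
\end{equation}
and similarly on the other side. To see this, let $u^+$ be a median of $\lambda^+$. Then $\chi^+=\one_{v<u^+}$ a.e.\ on $\{(f^+)'\ne0\}$. Now $|\Psi^+(u)-\Psi^+(u^+)|=\int|(f^+)'|\,|\one_{v<u}-\one_{v<u^+}|\,dv$ has zero average against every blow-up, which gives \eqref{tr}. When traces exist, \eqref{wt} gives $T^\pm(k)=q^\pm(u^\pm,k)$. If $u$ also solves \eqref{eq}, the case $k=0$ yields $f^-(u^-)=f^+(u^+)$.

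The weak form of the interface condition is the following. We say that $\lambda$ is \emph{governed} at $z$ by a probability measure $\pi$ on $[0,1]^2$ if
\begin{equation}\label{gov}
T^+(z,k)\le\int q^+(b,k)\,d\pi(a,b),\qquad T^-(z,k)\ge\int q^-(a,k)\,d\pi(a,b)\qquad\forall k.
\end{equation}
A function with traces is governed by the Dirac mass at $(u^-,u^+)$. If $\lambda,\lambda'$ are governed by $\pi,\pi'$, we apply \eqref{gov} first in one variable of $q^\pm$ and then in the other, and obtain
\begin{equation}\label{bil}
\Lambda^+(\lambda,\lambda')-\Lambda^-(\lambda,\lambda')\le\iint W(p,p')\,d\pi(p)\,d\pi'(p').
\end{equation}
If the defects are concentrated on $\cN$, then a.e.\ on $\Sigma\setminus\cN$ we have $q^+=q^-$ and $T^+\le T^-$. So $\lambda$ is governed there by a measure on the diagonal, and therefore
\begin{equation}\label{off}
\Lambda^+(\lambda,\lambda')\le\Lambda^-(\lambda,\lambda')\qquad\text{a.e.\ on }\Sigma\setminus\cN.
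\end{equation}

Fix a mollifier $\rho\in C^\infty_c(B_1)$, $\rho\ge0$, and a nondecreasing $\zeta\in C^1(\R)$ with $\zeta=0$ on $(-\infty,3]$ and $\zeta=1$ on $[4,+\infty)$. Set $\zeta^\pm_\eps=\zeta(\pm\ell/\eps)$ and
\[
Y_\eps(z)=\int\rho(w)\,\langle\lambda_z\otimes\lambda'_{z-\eps w},\q(z,\cdot,\cdot)\rangle\,dw .
\]
Then $Y_\eps\to Y_0:=\langle\lambda\otimes\lambda',\q\rangle$ in $L^1_\loc$. The next lemma is proved at the end of the section.

\begin{lemma}[Doubling of variables]\label{l:dbl}
Let $\lambda,\lambda'$ have defect $\mu$. Let $\varphi_\eps\ge0$ be uniformly bounded $C^1$ functions supported in a fixed compact set, and let $\varphi_\eps^*(y)=\sup_{B_\eps(y)}\varphi_\eps$. Then, as $\eps\to0$,
\begin{equation}\label{dbl}
-\int Y_\eps\cdot\nabla\varphi_\eps\le C\int\varphi_\eps^*\,d(\mu+\sigma)+o(1),
\end{equation}
where $C$ depends only on $n$ and $\rho$. Moreover, for $\psi\in C_c(U)$,
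\begin{equation}\label{layer}
\int\psi\,Y_\eps\cdot\nabla\zeta^\pm_\eps\to\pm\int_\Sigma\psi\,\Lambda^\pm(\lambda,\lambda')\,d\HN.
\end{equation}
\end{lemma}

\begin{proposition}[Kato inequality]\label{p:kato}
Let $\lambda,\lambda'$ have defects concentrated on an interface $\cN$, and let $\Lambda^+-\Lambda^-\le\omega$ a.e.\ on $\cN$, where $\omega\ge0$. Then
\[
\Div\langle\lambda\otimes\lambda',\q\rangle\le\omega\,\HN\res\cN .
\]
\end{proposition}

\begin{proof}
Let $D_i$ be the disks of Lemma \ref{l:disk} for $\cN$. For $i\le j$ choose $\psi_i\in C^1_c(U_i;[0,1])$ with disjoint supports, where $U_i$ is a thin cylinder over $D_i$. Given a test function $\varphi\ge0$, use in \eqref{dbl}
\[
\varphi_\eps=\varphi\Big(1-\sum_{i\le j}\psi_i\,(1-\zeta^+_{i,\eps}-\zeta^-_{i,\eps})\Big).
\]
Since $\ell_i$ is $2$-Lipschitz, $\varphi_\eps^*\to\varphi\,(1-\sum\psi_i\one_{D_i})$ pointwise. Also, $\nabla\varphi_\eps$ equals $\nabla\varphi+\sum\varphi\psi_i\nabla(\zeta^+_{i,\eps}+\zeta^-_{i,\eps})$ up to bounded terms supported in a set of measure $O(\eps)$. By \eqref{layer} and \eqref{off},
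\[
-\int Y_0\cdot\nabla\varphi\le\int_\cN\varphi\,\omega\,d\HN+C\int\varphi\Big(1-\sum_{i\le j}\psi_i\one_{D_i}\Big)d(\mu+\sigma).
\]
The last term tends to zero as $\psi_i\to1$ a.e.\ on $D_i$ and $j\to\infty$.
\end{proof}

\begin{proposition}[Strong traces]\label{p:strong}
Let the function $u$ have a defect in a neighbourhood of $\Sigma$. Then $u$ has traces at a.e.\ point of $\Sigma$ where $\Lambda^+(u,u)\le\Lambda^-(u,u)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:dbl} with $\lambda=\lambda'=u$, so that $Y_0=0$, and with $\varphi_\eps=\varphi\zeta_\eps^\pm$. We find
\[
\mp\int_\Sigma\varphi\,\Lambda^\pm(u,u)\,d\HN\le C\int_{U^\pm}\varphi\,d(\mu+\sigma)\qquad\forall\varphi\ge0.
\]
The measures on the two sides are mutually singular, so $\Lambda^+(u,u)\ge0\ge\Lambda^-(u,u)$ a.e.

The truncation $u_{k,l}=(u\vee k)\wedge l$ also has a defect. Indeed, for $c\in[k,l]$,
\[
\q(z,u_{k,l},c)=\q(z,u,c)-\tfrac12\big[\q(z,u,k)+\q(z,u,l)+\A(z,k)-\A(z,l)\big].
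\]
For other $c$ one adds $\A(z,k)-\A(z,c)$ or $\A(z,c)-\A(z,l)$ to the value at the nearest endpoint. The blow-ups of $u_{k,l}$ are the truncations of those of $u$. The first part of the proof thus gives $\pm\int_k^l(f^\pm)'\chi^\pm(1-\chi^\pm)\,dv\ge0$ for all rational $k<l$. Hence $\pm(f^\pm)'\chi^\pm(1-\chi^\pm)\ge0$ a.e. Where $\Lambda^+\le\Lambda^-$, both functions have zero integral and so vanish. We conclude by \eqref{crit}.
\end{proof}

\begin{remark}[Time slices]\label{r:time}
Let $\Sigma=\{t=t_0\}$, so that $f^\pm(v)=v$. For $\psi\in C^1_c(\R^N)$ the function $t\mapsto\int\psi\langle\lambda_{t,x},|\cdot-k|\rangle\,dx$ is locally of bounded variation, with one-sided essential limits $\int\psi\,T^\pm(k)\,dx$ at $t_0$. Suppose that $T^+(k)\le|w-k|$ for all $k$, with $w\in X$. Approximating $w$ by simple functions, we obtain
\[
\operatorname*{ess\,lim}_{t\downarrow t_0}\int_{B_R}\langle\lambda_{t,x},|\cdot-w(x)|\rangle\,dx=0\qquad\forall R>0,
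\]
and the same holds from the left. Consequently, a solution of \eqref{eq} which has a defect, and has traces a.e.\ on every time slice, has a representative which is continuous with values in $X$: the two traces agree by the Rankine--Hugoniot relation.
\end{remark}

\begin{proof}[Proof of Lemma \ref{l:dbl}]
For $w\in\R^n$ let
\[
R(z,w,v)=\A(z,v)-\A(z-w,v)-\int_0^1\nabla\A(z-\tau w,v)\,w\,d\tau.
\]
For each $v$, the measure $|R(\cdot,w,v)|\Ln$ is bounded by $|w|$ times the average of the translates of $\sigma$ by $\tau w$, $\tau\in[0,1]$. This bound does not depend on $v$, and $R$ is continuous in $v$ for a.e.\ $z$. Taking the supremum over rational $v$, we get for Borel $\psi\ge0$
\begin{equation}\label{dq}
\int\psi(z)\sup_v|R(z,w,v)|\,dz\le|w|\int_0^1\!\!\int\psi(y+\tau w)\,d\sigma(y)\,d\tau.
\end{equation}

Test \eqref{def} for $\lambda_z$, with $k=v$, and for $\lambda'_{z'}$, with $k=u$, against $\varphi_\eps(z)\eps^{-n}\rho((z-z')/\eps)$. Integrate the first inequality against $\lambda'_{z'}(dv)\,dz'$ and the second against $\lambda_z(du)\,dz$, and add them. With $z'=z-\eps w$ we obtain
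\[
-\int Y_\eps\cdot\nabla\varphi_\eps\le2\int\varphi_\eps^*\,d\mu+\iint\varphi_\eps(z)\langle\lambda_z\otimes\lambda'_{z'},K_\eps\rangle\,dw\,dz,
\]
where
\[
K_\eps=\frac{\q(z,u,v)-\q(z',u,v)}{\eps}\cdot\nabla\rho(w)+\sign(u-v)[d(z',u)-d(z,v)]\rho(w).
\]
By \eqref{dq}, the terms containing $R$ contribute at most $C\int\varphi^*_\eps\,d\sigma$. By (H2), $z\mapsto\nabla\A(z,\cdot)$ belongs to $L^1_\loc(\R^n;C([0,1]))$, where translations are continuous. So, with an error $o(1)$, the rest of $K_\eps$ can be replaced by
\[
K=\sign(u-v)\big\{[\nabla\A(z,u)-\nabla\A(z,v)]w\cdot\nabla\rho(w)+[d(z,u)-d(z,v)]\rho(w)\big\}.
\]
This function is continuous in $(u,v)$ and bounded by $Cg(z)$. Hence we can also replace $\lambda'_{z'}$ by $\lambda'_z$, with an error $o(1)$. An integration by parts gives $\int K\,dw=0$, and \eqref{dbl} follows.

For \eqref{layer} we consider the sign $+$. Up to $o(1)$, the integral equals $\int\psi(y',\gamma(y'))J_\eps(y')\,dy'$, where
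\[
J_\eps(y')=\fint_{|w'|<1}\int\zeta'(\tau)\,Y_\eps\big(y'+\eps w',\gamma(y'+\eps w')+\eps\tau\big)\cdot\nabla\ell(y')\,d\tau\,dw'.
\]
Rescale by $\eps$ around $z=(y',\gamma(y'))$. Then, up to $o(1)$, $J_\eps(y')/|\nabla\ell(y')|$ is the integral of $\langle\lambda_{z+\eps y_1}\otimes\lambda'_{z+\eps y_2},q^+_z\rangle$ against a fixed probability density on $H^+\times H^+$. As $y_1$ and $y_2$ are independent variables, the tensor product passes to the limit along blow-ups. By \eqref{wt}, $J_\eps\to|\nabla\ell|\Lambda^+$ a.e. Dominated convergence and the area formula conclude the proof.
\end{proof}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

\noindent\textsl{Step 1 (Uniqueness and stability).}
By \eqref{bil} and Proposition \ref{p:kato}, the divergence of $\q(z,u,u')$ is bounded by $\sup_{\G_z\times\G'_z}(W_z\vee0)\,\HN\res\cN$. The spatial part of $\q$ is bounded by $M|u-u'|$, so integration over a truncated cone, as in \cite{Kru}, gives \eqref{stab}. For $\G=\G'$ we have
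\begin{equation}\label{kato0}
\Div\q(z,u,u')\le0,
\end{equation}
whence uniqueness. Adding the difference of the two equations to \eqref{kato0}, we get the same estimate for $(u-u')^+$. This proves that order is preserved.

\medskip\noindent\textsl{Step 2 (A regularized transmission problem).}
Cover $\cN\cap\Omega_s$ by disjoint disks $D_i\subset\Omega_s$. On $D_i\setminus\cN$ we have $f^+=f^-$. There we take as $\G_z$ a measurable maximal extension of the diagonal, for which $\delta(z)=0$. Let $h_z$ be given by Lemma \ref{l:germ}. We extend $\A$ and $h$ to real arguments by truncating the arguments to $[0,1]$.

Let $\Gamma_j=D_1\cup\dots\cup D_j$, and let $\mathcal O_j\supset\Gamma_j$ be cylinders $(s,s+R_j)\times B_{R_j}$ with $R_j\to\infty$. Choose $\eps_j>0$ such that $\eps_j(1+\HN(\Gamma_j))\to0$, and set
\[
V_j=\{\phi\in H^1(\mathcal O_j\setminus\Gamma_j):\ \phi=0\text{ on }\partial\mathcal O_j\cap\Omega_s\}.
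\]
A neighbourhood of each disk is divided into two Lipschitz domains by a slightly larger graph. Hence elements of $V_j$ have traces $\phi^\pm$ on $\Gamma_j$. The embedding of $V_j$ in $L^2$ is compact, and so are the trace maps into $L^2(\Gamma_j)$ and $L^2(\{t=s\})$. We look for $u=u_j\in V_j$ such that, for all $\phi\in V_j$,
\begin{equation}\label{ell}
\eps_j\int(\nabla u\cdot\nabla\phi+u\phi)=\int\A(z,u)\cdot\nabla\phi+\int_{\Gamma_j}h\,(\phi^+-\phi^-)\,d\HN+\int_{\{t=s\}}u_0\phi\,dx .
\end{equation}
Here $h=h_z(u^-,u^+)$, and $\nabla$ is the space-time gradient in $\mathcal O_j\setminus\Gamma_j$. The right-hand side defines a map $V_j\to V_j^*$ with bounded range, which takes weakly convergent sequences to strongly convergent ones. Schauder's theorem gives a solution.

A bounded $\phi\in V_j$ is an $SBV$ function with jumps in $\Gamma_j$. Apply the Gauss--Green formula to the $BV$ field $\phi\,\A(\cdot,k)$, $k\in[0,1]$, and subtract the result from \eqref{ell}:
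\begin{equation}\label{ell2}
\begin{split}
\eps_j\int(\nabla u\cdot\nabla\phi+u\phi)={}&\int[\A(z,u)-\A(z,k)]\cdot\nabla\phi-\int_{\mathcal O_j\setminus\Gamma_j}\phi\,d\Div\A(\cdot,k)\\
&+\int_{\Gamma_j}\big[(h-f^+(k))\phi^+-(h-f^-(k))\phi^-\big]d\HN+\int_{\{t=s\}}(u_0-k)\phi\,dx.
\end{split}
\end{equation}
Take $k=1$ and $\phi=((u-1)\vee0)\wedge1$. By \eqref{riem}, $h\le f^+(1)$ where $u^+\ge1$, and $h\ge f^-(1)$ where $u^-\ge1$. With (H4), this makes the right-hand side nonpositive, so $\phi=0$. The choice $k=0$, $\phi=((-u)\vee0)\wedge1$ is treated in the same way. Hence $0\le u_j\le1$.

\medskip\noindent\textsl{Step 3 (Entropy inequalities).}
Let $\varphi\ge0$ be either a function in $C^2_c(\R^n)$, or the product of $\one_{U^\pm}$ and a function in $C^2_c(U)$, where $U\Subset\Omega_s$ is a cylinder over one of the disks. In both cases $\varphi\in V_j$ for large $j$.

Insert $\phi=\sign_\tau(u-k)\varphi$ in \eqref{ell2}, where $\sign_\tau(v)=((v/\tau)\wedge1)\vee(-1)$, and let $\tau\to0$. The term containing $\sign_\tau'$ on the left is nonnegative. The one on the right is bounded by $M\int_{\{0<|u-k|<\tau\}}|\nabla u|\varphi$, which tends to zero. An integration by parts gives
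\[
\eps_j\Big|\int\nabla|u-k|\cdot\nabla\varphi\Big|\le C(\varphi)\,\eps_j(1+\HN(\Gamma_j))\to0.
\]
The contribution of the singular part of $\Div\A(\cdot,k)$ is at most $C(\varphi)\,\sigma(\spt\varphi\cap\Omega_s\setminus\Gamma_j)$, which also tends to zero. Let $(a_j,b_j)(z)\in\G_z$ be a measurable solution of \eqref{riem} for $(l,r)=(u_j^-,u_j^+)$. By \eqref{riem2}, as $j\to\infty$,
\begin{equation}\label{appr}
\begin{split}
-\int\q(z,u_j,k)\cdot\nabla\varphi+\int\sign(u_j-k)\,d(z,k)\varphi\le{}&\int_{\Gamma_j}\big[q^+(b_j,k)\varphi^+-q^-(a_j,k)\varphi^-\big]d\HN\\
&+\int_{\{t=s\}}|u_0-k|\varphi\,dx+o(1).
\end{split}
\end{equation}
Where $\varphi^+=\varphi^-$, the integrand on $\Gamma_j$ is at most $\delta\varphi$.

\medskip\noindent\textsl{Step 4 (The measure-valued limit).}
Along a subsequence, $u_j$ generates a Young measure $\lambda$ on $\Omega_s$, and $(a_j,b_j)$ generates a Young measure $\pi$ on every disk. Since $\G_z$ is closed, $\pi_z$ is concentrated on $\G_z$. From \eqref{ell} we get $\Div\langle\lambda,\A\rangle=0$.

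We can pass to the limit in \eqref{appr} for all but countably many $k$. Smooth test functions show that $\lambda$ has defect $\mu=\delta\,\HN\res\cN$. For test functions supported in $U^+$, comparison with \eqref{gg} gives
\[
\int_{D_i}\varphi^+\Big(T^+(k)-\int q^+(b,k)\,d\pi\Big)d\HN\le\int_{U^+}\varphi\,dm_k
\]
for a finite measure $m_k$ on $U^+$. By mutual singularity, the first inequality in \eqref{gov} holds a.e.\ on $D_i$. The second follows from $U^-$, and both extend to all $k$ by continuity. So $\lambda$ is governed by $\pi_z$ at a.e.\ $z\in\cN\cap\Omega_s$. The same argument on $\{t=s\}$ gives $T^+(k)\le|u_0-k|$. By Remark \ref{r:time}, $\lambda$ attains the initial datum strongly.

\medskip\noindent\textsl{Step 5 (Conclusion).}
By \eqref{bil}, $\Lambda^+(\lambda,\lambda)\le\Lambda^-(\lambda,\lambda)$ a.e.\ on $\cN$. Proposition \ref{p:kato} gives $\Div\langle\lambda\otimes\lambda,\q\rangle\le0$. Integrating over cones and using the initial condition, we find $\iint|v-v'|\,d\lambda_z(v)\,d\lambda_z(v')=0$ a.e. Hence $\lambda$ is a function $u$, which is a WES.

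In view of \eqref{off}, we have $\Lambda^+(u,u)\le\Lambda^-(u,u)$ a.e.\ on every $C^1$ hypersurface in $\Omega_s$. So $u$ has traces on all of them, by Proposition \ref{p:strong}. Remark \ref{r:time} then gives $u\in C([s,+\infty);X)$ and $u(s)=u_0$. Finally, at a.e.\ $z\in\cN\cap\Omega_s$ the traces satisfy the Rankine--Hugoniot relation, and by \eqref{gov}
\[
W_z((u^-,u^+),p')\le\int W_z(p,p')\,d\pi_z(p)\le0\qquad\forall p'\in\G_z.
\]
Since $\G_z$ is maximal, $(u^-,u^+)\in\G_z$. \qed

\section{Proof of Theorem \ref{t:str}}\label{s:str}

From now on we assume (GNL), except in Proposition \ref{p:gen}. We use the following result of Panov \cite[Theorem 6]{Pan}. Let $\A$ be a bounded Carath\'eodory field such that, for a.e.\ $z$ and all $\xi\ne0$, the function $\xi\cdot\A(z,\cdot)$ is constant on no interval. Let $(u_j)$ be bounded, and let $\Div\A(z,(u_j\vee k)\wedge l)$ be precompact in $H^{-1}_\loc$ for all $k<l$. Then $(u_j)$ is precompact in $L^1_\loc$.

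\begin{lemma}\label{l:comp}
Let $\A_j$ satisfy {\rm(H1)}, with entropy fluxes $\q_j$, and let $\sup_v|\A_j-\A|\to0$ in $L^1_\loc$. Suppose that $\Div\q_j(z,u_j,k)\le\mu_j$ for all $k$, with $\mu_j$ locally uniformly bounded. Then $(u_j)$ is precompact in $L^1_\loc$.

In particular, a function with a defect of finite mass on one side of a $C^1$ hypersurface has a trace from that side at a.e.\ point.
\end{lemma}

\begin{proof}
The sequence $\Div\q(z,u_j,k)$ is bounded in $W^{-1,\infty}$. It is the sum of a locally bounded sequence of measures and a sequence tending to zero in $H^{-1}_\loc$. By Murat's lemma it is precompact in $H^{-1}_\loc$. Since
\[
2\A(z,(u\vee k)\wedge l)=\q(z,u,k)-\q(z,u,l)+\A(z,k)+\A(z,l),
\]
Panov's theorem applies. Applied to rescalings at a.e.\ point of a hypersurface, this shows that blow-ups are functions. So $\chi^\pm$ takes only the values $0$ and $1$, and \eqref{crit} gives the trace.
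\end{proof}

The key estimate is the following lemma, which we prove at the end of the section. We write $|E|=\Ln(E)$.

\begin{lemma}[De Giorgi lemma with measure data]\label{l:dg}
Let $u$ be a distributional solution with defect $\mu$ in $B_{3r}$, and let $\beta\ge\mu+g\Ln+\sigma$. For all $k_0<k_1$ and $\eps>0$ there is $\kappa>0$, depending only on $k_1-k_0$, $\eps$, $n$, $M$ and $\alpha$, such that
\[
|\{u>k_0\}\cap B_r|\le\kappa r^n\quad\Longrightarrow\quad|\{u>k_1\}\cap B_{r/2}|\le\eps\,r\,\beta(B_{3r}).
\]
The symmetric statement holds for sublevel sets.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:str}]
\textsl{Step 1 (Blow-up).}
Let
\[
\beta=(1+g)\Ln+\sigma+\mu+\int_0^1|\eta_k|\,dk .
\]
For closed intervals $I\subset[0,1]$ with rational endpoints write $\eta_I:=\int_I\eta_k\,dk=\theta_I\beta$. We shall prove that $\eta_I\le0$ outside $\cN$. Then $\eta_I\le\mathcal L^1(I)\,\mu\res\cN$ for all $I$, which implies the theorem.

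The measures $\eta_I$ charge neither $\beta$-null sets nor $\HN$-null sets. So we only need to consider points $z_0\notin\cN$ with the following properties:
\begin{itemize}
\item $z_0$ is a Lebesgue point of every $\theta_I$ with respect to $\beta$. The values $\theta_I(z_0)$ are additive in $I$, and $\theta_I(z_0)\le\mathcal L^1(I)$; the latter holds $\beta$-a.e.\ because $\mu\le\beta$.
\item $\Theta(r):=r^{-N}\beta(B_r(z_0))$ is bounded as $r\to0$, and $\int_{B_r(z_0)}g=o(r^N)$.
\item The flux has an approximate limit $\A_0$ at $z_0$.
\item $\sigma(B_r(z_0))=o(\beta(B_r(z_0)))$. Moreover, either $z_0$ is a Lebesgue point of $g$, or $\int_{B_r(z_0)}g=o(\beta(B_r(z_0)))$.
\end{itemize}
Let $\q_0$ be the entropy flux of $\A_0$, and let $\ba=\A_0'$. By Lemma \ref{l:comp}, every sequence $r\to0$ has a subsequence along which $u(z_0+r\,\cdot)\to u^\infty$ in $L^1_\loc$ and $r^{-N}\beta(z_0+r\,\cdot)\rightharpoonup\beta^\infty$. In the limit,
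\begin{equation}\label{split}
\Div\int_I\q_0(u^\infty,k)\,dk=\theta_I(z_0)\,\beta^\infty,\qquad\Div\A_0(u^\infty)=0\qquad\text{in }\R^n.
\end{equation}

We shall use an elementary observation. Let $w:\R^n\to[0,1]$ and $k_1<\dots<k_n$. Suppose that the vectors $\ba(k_i)$ form a basis, and that $\one_{w>k_i}$ is nondecreasing in the direction $\ba(k_i)$ for each $i$. Let $\mathcal C$ be the open cone generated by these vectors. Moving along $\ba(k_n),\dots,\ba(k_1)$ in turn, and then backwards in the opposite order, we get for every $\xi\in\mathcal C$
\begin{equation}\label{cone}
\one_{w>k_1}(\cdot+\xi)\ge\one_{w>k_n},\qquad\one_{w\le k_n}(\cdot-\xi)\ge\one_{w\le k_1}\qquad\text{a.e.}
\end{equation}
By (GNL), every set of levels of positive measure contains $n$ levels at which $\ba$ gives a basis.

One consequence is a Liouville property: \emph{if $\Div\q_0(w,k)=0$ in $\R^n$ for all $k$, then $w$ is constant}. Indeed, differentiating in $k$, we see that $\one_{w>k}$ is invariant along $\ba(k)$ for a.e.\ $k$. So \eqref{cone} holds for all $\xi\in\R^n$, with $k_1,\dots,k_n$ chosen in any given interval.

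\medskip\noindent\textsl{Step 2 (Points of positive density).}
Let $J$ be the set of points $z_0$ as above where $\limsup_{r\to0}\Theta(r)>0$ and some $\theta_I(z_0)$ is nonzero. We show that $J$ is rectifiable, following the strategy of \cite{DLOW}. By \eqref{maxN} this gives $\eta_I\res J\le\mu\res J=0$.

Fix $z_0\in J$. Test \eqref{split}, for a blow-up with $\beta^\infty\ne0$, against a function of unit $\beta^\infty$-integral. We find a Lipschitz function $\vartheta\not\equiv0$ such that $\theta_I(z_0)=\int_I\vartheta$ for all $I$, and $\vartheta(0)=\vartheta(1)=0$. Hence $\Div\q_0(u^\infty,k)=\vartheta(k)\beta^\infty$ for all $k$ and all blow-ups. For some $c>0$ the set $E=\{\vartheta'<-2c\}$ has positive measure. Differentiating in $k$, we obtain
\begin{equation}\label{mono}
\ba(k)\cdot\nabla\one_{u^\infty>k}\ge c\,\beta^\infty
\end{equation}
for a.e.\ $k\in E$. Taking limits from the right, we see that \eqref{mono} holds at every density point $k$ of $E$.

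Choose density points $k_1<\dots<k_{2n}$ such that the first $n$ vectors $\ba(k_i)$ form a basis, and so do the last $n$. Let $\mathcal C$ and $\mathcal C'$ be the two cones. They do not depend on the blow-up. If $y\in\spt\beta^\infty$, then by \eqref{mono} none of the functions $\one_{u^\infty>k_i}$ is constant near $y$. So \eqref{cone} gives
\begin{equation}\label{cones}
u^\infty\le k_n\ \text{ a.e.\ on }y-\mathcal C,\qquad u^\infty>k_{n+1}\ \text{ a.e.\ on }y+\mathcal C',\qquad\beta^\infty(y+\mathcal C')=0.
\end{equation}
The last assertion follows from the second and from \eqref{mono} with $k=k_{n+1}$.

We claim that $\liminf_{r\to0}\Theta(r)>0$. Suppose instead that $\Theta(R_j)\to0$ with $R_j\to0$, and let $0<c_1<\limsup\Theta$. Choose $r_j<R_j$ with $\Theta(r_j)\ge c_1$ and $\Theta<c_1$ on $(2r_j,R_j)$. Then $R_j/r_j\to\infty$, because $c_1\le(R_j/r_j)^N\Theta(R_j)$. A blow-up along $r_j$ has $\beta^\infty\ne0$ and $\beta^\infty(B_R)\le c_1R^N$ for all $R>2$. Rescale it by a large factor around a point of $\spt\beta^\infty$, and then let $c_1\to0$. By Lemma \ref{l:comp} we obtain a function $w$ with $\Div\q_0(w,k)=0$ for all $k$. By \eqref{cones}, $w\le k_n$ on $-\mathcal C$ and $w\ge k_{n+1}$ on $\mathcal C'$. This contradicts the Liouville property and proves the claim.

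Thus $0\in\spt\beta^\infty$ for every blow-up, so $\beta^\infty(\mathcal C')=0$. Also $\beta^\infty(\{0\})=0$, since $\Theta$ is bounded. Therefore $\beta(B_r(z_0)\cap(z_0+\mathcal K))=o(r^N)$ for a closed round cone $\mathcal K\subset\mathcal C'\cup\{0\}$, which we choose from a fixed countable family.

Split $J$ into countably many pieces of small diameter. On each piece we require the same cone $\mathcal K$, a common lower bound $c_2$ for $\Theta$ at small scales, and a common bound $\eps r^N$ for the mass in the cone at small scales, with $\eps$ small in terms of $c_2$ and $\mathcal K$. Suppose that two points $z_0,z_1$ of one piece differ by a vector in the cone of half the aperture. Then $z_0+\mathcal K$ contains a ball centred at $z_1$ with radius comparable to $|z_1-z_0|$, which violates these bounds. So each piece lies in a Lipschitz graph.

\medskip\noindent\textsl{Step 3 (Points of zero density).}
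Let now $\Theta(r)\to0$; all balls in this step are centred at $z_0$. Since $\beta\ge\Ln$, there are radii $r_j\to0$ with $\beta(B_{12r_j})\le12^{n+1}\beta(B_{r_j})$. By \eqref{split} and the Liouville property, we may assume that $u(z_0+r_j\,\cdot)$ converges to a constant $\bar u$. We claim that
\begin{equation}\label{one}
\theta_I(z_0)=0\qquad\text{whenever }\bar u\notin I.
\end{equation}
By symmetry, suppose that $\bar u<k_0<k_1=\min I$. Let $E_j=\{u>k_1\}\cap B_{2r_j}$. Lemma \ref{l:dg} with $r=4r_j$ gives $|E_j|=o(r_j\beta(B_{r_j}))$. We also have $|E_j|=o(r_j^n)$, so the last property listed in Step 1 gives $\int_{E_j}g=o(\beta(B_{r_j}))$.

Put $\bP(z,u,k)=\one_{u>k}[\A(z,u)-\A(z,k)]$. Since $u$ solves \eqref{eq}, for a.e.\ $k$
\[
\eta_k=2\Div\bP(z,u,k)+2\,\one_{u>k}\,d(z,k)+\Div^s\A(\cdot,k).
\]
Testing with a cut-off function $\phi_j$ between $B_{r_j}$ and $B_{2r_j}$, we obtain
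\[
\Big|\int\phi_j\,d\eta_I\Big|\le C\Big(\frac{|E_j|}{r_j}+\int_{E_j}g+\sigma(B_{2r_j})\Big)=o(\beta(B_{r_j})).
\]
This proves \eqref{one}. If $\bar u\in I$, then \eqref{one} and additivity give $\theta_I(z_0)=\theta_{I'}(z_0)\le\mathcal L^1(I')$ for arbitrarily short intervals $I'\subset I$ around $\bar u$. Hence $\theta_I(z_0)\le0$ for all $I$. Together with Step 2, this shows that $\eta_I\le0$ outside $\cN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dg}]
By scaling we take $r=1$, and we set $m=\beta(B_3)$. With $\bP$ as above, $\Div\bP(z,u,k)\le C\beta$ for all $k$.

By \eqref{dq}, $\int_{B_1}\sup_v|\A(z,v)-\A(z-w,v)|\,dz\le C|w|m$ for $|w|\le2$. So there is $z_1\in B_1$, at which (GNL) holds, such that $e(z)=\sup_v|\A(z,v)-\A(z_1,v)|$ satisfies $\|e\|_{L^1(B_1)}\le Cm$. The same estimate gives $|De|(B_1)\le Cm$. By the Sobolev inequality,
\begin{equation}\label{sob}
\|e\|_{L^{n/(n-1)}(B_1)}\le Cm.
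\end{equation}

Fix radii $\frac12\le R'<R\le1$ and levels $l<l'$, and set
\[
L=\frac1{R-R'}+\frac1{l'-l},\qquad V=|\{u>l\}\cap B_R|,\qquad V'=|\{u>l'\}\cap B_{R'}|.
\]
Let $\phi$ be a cut-off function between $B_{R'}$ and $B_R$, with $|\nabla\phi|\le CL$. For $k\in[l,l']$, the bounded field $Y=\phi\bP(z,u,k)$ vanishes outside a set of measure $V$. Its divergence has integral zero, and its positive part has mass at most $CL(V+m)$. Hence $|\Div Y|(\R^n)\le CL(V+m)$.

The Newtonian potential of $\Div Y$ is the convolution of $Y$ with a kernel of size $|z|^{1-n}$, so it is bounded by $CV^{1/n}$. Let $\Pi$ be the orthogonal projection of $L^2(\R^n;\R^n)$ onto gradients. Pairing the potential with $\Div Y$, after mollification, gives $\|\Pi Y\|_2^2\le CLV^{1/n}(V+m)$. If we freeze the flux at $z_1$, then by \eqref{sob} and H\"older's inequality $Y$ changes by a field of squared $L^2$ norm at most $CV^{1/n}m$. Thus
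\begin{equation}\label{proj}
\|\Pi(\phi\bP(z_1,u,k))\|_2^2\le CLV^{1/n}(V+m)\qquad\forall k\in[l,l'].
\end{equation}

We now use velocity averaging, as in \cite{LPT}. Let $\chi(z,v)=\phi(z)\one_{v<u(z)}$, and let $\hat\chi(\xi,v)$ be its unitary Fourier transform in $z$. Set
\[
b(\xi,v)=\partial_v\A(z_1,v)\cdot\frac\xi{|\xi|},\qquad Z(\xi,k)=\int_k^1b\,\hat\chi\,dv.
\]
The left-hand side of \eqref{proj} equals $\|Z(\cdot,k)\|_2^2$. Choose $\psi\in C^1_c(l,l')$ with $\int\psi=1$, $|\psi|\le CL$ and $|\psi'|\le CL^2$. For $\tau\in(0,1]$,
\[
\int\psi\hat\chi\,dv=\int\psi\frac{\tau^2}{b^2+\tau^2}\hat\chi\,dv+\int Z\,\partial_v\Big(\frac{\psi\,b}{b^2+\tau^2}\Big)dv.
\]
By (GNL) with $\eps=\sqrt\tau$, we have $\int\tau^4(b^2+\tau^2)^{-2}dv\le C\tau^{\alpha/2}$. The derivative in the last integral is bounded by $CL^2\tau^{-2}$. Moreover $\int\psi\chi\,dv=1$ on $\{u>l'\}\cap B_{R'}$. The Cauchy--Schwarz inequality and Plancherel's identity give
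\[
V'\le CL^2\tau^{\alpha/2}V+CL^5\tau^{-4}V^{1/n}(V+m).
\]
Choosing $\tau=(V/|B_1|)^{1/(8n)}$, we get $V'\le CL^5V^{\alpha'}(V+m)$ with $\alpha'=\alpha/(16n)$.

Apply this to $l_i=k_1-2^{-i}(k_1-k_0)$, $R_i=\frac12+2^{-i-1}$ and $V_i=|\{u>l_i\}\cap B_{R_i}|$. If the conclusion of the lemma fails, then $\inf_iV_i>\eps m$, and so
\[
V_{i+1}\le C'(1+\eps^{-1})\,32^i\,V_i^{1+\alpha'}.
\]
If $V_0\le\kappa$ with $\kappa$ small enough, this recursion forces $V_i\to0$, a contradiction. For sublevel sets, replace $u$ by $1-u$.
\end{proof}

\section{Proofs of Theorems \ref{t:cl} and \ref{t:co}}\label{s:cl}

Both theorems rest on the next proposition, which recovers the germs from countably many solutions. It does not use (GNL). Let $X_0$ be a countable dense subset of $X$. We call two solutions \emph{compatible} if they satisfy \eqref{kato0} on their common domain.

\begin{proposition}\label{p:gen}
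Let $\cN$ be an interface and $\mu$ a Radon measure concentrated on $\cN$. Let $u_m\in C([s_m,+\infty);X)$ be pairwise compatible WES with defect $\mu$, having traces a.e.\ on $\cN\cap\Omega_{s_m}$. Suppose that $(s_m,u_m(s_m))$ runs through $\mathbb Q\times X_0$. Then:
\begin{itemize}
\item[(i)] there is a measurable field $\G$ of maximal germs containing the traces of all the $u_m$, and it is unique up to null sets;
\item[(ii)] $\G$ is admissible;
\item[(iii)] if a WES $v$ has traces a.e.\ on $\cN$ and is compatible with all the $u_m$, then its traces belong to $\G_z$ for a.e.\ $z$.
\end{itemize}
\end{proposition}

\begin{proof}
\textsl{Step 1 (Construction of $\G$).}
We say that a family $(v_r)$ has traces $p$ at $z_0$ if \eqref{tr} holds with $v_r$ in place of $u$. Suppose that $(v_r)$ and $(v'_r)$ have traces $p$ and $p'$ at $z_0$. Suppose also that $\Div\q(z,v_r,v_r')\le\tilde\mu$ in $B_r(z_0)$, where $r^{-N}\tilde\mu(z_0+r\,\cdot)\rightharpoonup\theta\,\HN\res\nu(z_0)^\perp$. Then
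\begin{equation}\label{test}
W_{z_0}(p,p')\le\theta.
\end{equation}
Indeed, the normal components of the rescaled fields converge to $q^-(a,a')$ and $q^+(b,b')$ on the two half-balls. The tangential components stay bounded, so they do not contribute when the test functions are supported in a thinner and thinner layer around $\nu(z_0)^\perp$.

Taking $\tilde\mu=0$, we see that for a.e.\ $z=(t,x)\in\cN$ the traces of those $u_m$ with $s_m<t$ form a germ. Lemma \ref{l:germ} extends these germs to a measurable field $\G$ of maximal germs.

\medskip\noindent\textsl{Step 2 (Every pair in the germ is realized).}
Let $\G$ be any field as in (i). We claim that for a.e.\ $z_0\in\cN$ and every $p=(a,b)\in\G_{z_0}$ there are indices $m(r)$ such that $(u_{m(r)})$ has traces $p$ at $z_0$.

Let $z_0=(t_0,x_0)$ lie on a $C^1$ hypersurface $\Sigma$, and put $k_p=a\one_{U^-}+b\one_{U^+}$. By \eqref{gg}, the singular part of $\Div\q(z,u_m,k_p)$ on $\Sigma\cap\cN$ has density $W_z((u_m^-,u_m^+),p)$. This is at most $2M\dist(p,\G_z)$, since the traces of $u_m$ belong to $\G_z$. Hence, for every $m$,
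\[
\Div\q(z,u_m,k_p)\le\mu\res(U\setminus\Sigma)+Cg\Ln+C\,\HN\res(\Sigma\setminus\cN)+C\dist(p,\G_z)\,\HN\res(\Sigma\cap\cN)=:\mu_p .
\]
For a.e.\ $z_0\in\Sigma\cap\cN$ we have $\mu_p(B_r(z_0))=o(r^N)$ for all $p\in\G_{z_0}$. To see this, take Lebesgue points of $\dist(p,\G_z)$ for a countable dense set of $p$.

Near $z_0$ the map $t\mapsto k_p(t,\cdot)$ is continuous in $L^1$. This is clear if $\nu(z_0)$ is not parallel to the time axis. Otherwise $a=b$ by the Rankine--Hugoniot relation. Choose $m=m(r)$ with $s_m\in(t_0-2r,t_0-r)$ and
\[
\int_{B_{(1+3M)r}(x_0)}|u_m-k_p|(s_m,x)\,dx\le r^{N+1}.
\]
Integration over a cone gives $\int_{B_r(x_0)}|u_m-k_p|(t,x)\,dx=o(r^N)$, uniformly for $|t-t_0|<r$. This proves the claim.

\medskip\noindent\textsl{Step 3 (Conclusion).}
We apply \eqref{test} three times to the family $(u_{m(r)})$ of Step 2.

First, let $\G'$ be a second field as in (i), and take as $(v_r')$ a family realizing $p'\in\G'_{z_0}$. We get $W_{z_0}(p,p')\le0$. Thus $\G_{z_0}\cup\G'_{z_0}$ is a germ, and $\G_{z_0}=\G'_{z_0}$ by maximality.

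Next, take $v'_r\equiv k$ and $\tilde\mu=\mu+Cg\Ln$. For a.e.\ $z_0$ the number $\theta$ is the density of $\mu$ with respect to $\HN\res\cN$ \cite[Theorem 2.83]{AFP}. So $\delta\,\HN\res\cN\le\mu$, which is (ii).

Finally, take $v'_r=v$. Then $W_{z_0}(p,(v^-,v^+))\le0$ for all $p\in\G_{z_0}$, and maximality gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cl}]
By Theorem \ref{t:ex}, $S^\G$ is a monotone evolution with finite defect. It determines $\G$ by Proposition \ref{p:gen}(i).

Conversely, let $S$ be a monotone evolution with finite defect. We first show that any two trajectories $u,v$ are compatible, by localizing an argument of Crandall and Tartar \cite{CT}. For a time $\tau$ at which both are defined, let $\overline w$ and $\underline w$ be the trajectories starting at time $\tau$ from $(u\vee v)(\tau)$ and $(u\wedge v)(\tau)$. Then $\overline w\ge u\vee v$ and $\underline w\le u\wedge v$ for $t\ge\tau$. Since $\overline w$ solves \eqref{eq}, for $0\le\psi\in C^1_c(\R^N)$ we have
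\[
0\le\int(\overline w-u\vee v)(t)\,\psi\,dx\le C(t-\tau)+\int\big[(u\vee v)(\tau)-(u\vee v)(t)\big]\psi\,dx.
\]
The right-hand side tends to zero as $t-\tau\to0$, locally uniformly in $\tau$. The same holds for $u\wedge v-\underline w$. Now use $|u-v|\le\overline w-\underline w$ and the equations for $\overline w$ and $\underline w$:
\[
\int|u-v|(t)\,\psi\,dx\le\int|u-v|(\tau)\,\psi\,dx+\int_\tau^t\!\!\int[\F(z,u\vee v)-\F(z,u\wedge v)]\cdot\nabla\psi\,dz+o(t-\tau).
\]
Summing over finer and finer partitions of a time interval gives \eqref{kato0}.

Choose an interface $\cN$ satisfying \eqref{maxN}. By Theorem \ref{t:str} all trajectories are WES with defect $\mu\res\cN$, and by Lemma \ref{l:comp} they have traces. Apply Proposition \ref{p:gen} to the trajectories with data in $\mathbb Q\times X_0$. It gives an admissible field $\G$ such that every trajectory is a $\G$-entropy solution. By uniqueness, $S=S^\G$.
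\end{proof}

\begin{proof}[Proof of Theorem \ref{t:co}]
All trajectories of $S^{\G^j}$ satisfy $\Div\q_j(z,u,k)\le\mu_j$, where $\mu_j=Cg_j\Ln+\delta_j\HN\res\cN_j$. Passing to a subsequence, we may assume that $\mu_j\rightharpoonup\mu$. By Lemma \ref{l:comp} and a diagonal argument, we may also assume that the trajectories with data in $\mathbb Q\times X_0$ converge in $L^1_\loc$ to functions $u_m$. Choose an interface $\cN$ for $\F$ satisfying \eqref{maxN}.

Fix any $s$ and $u_0$. The sequence $S^{\G^j}_{s,\cdot}u_0$ is precompact; let $u$ be a cluster point. It is a weak solution of \eqref{eq} with initial datum $u_0$, and it has defect $\mu+Cg\Ln$. By Theorem \ref{t:str} it is a WES with defect $\mu\res\cN$. By Lemma \ref{l:comp} it has traces on $\cN$ and on all time slices, and the weak formulation identifies its trace on $\{t=s\}$ with $u_0$. By Remark \ref{r:time}, $u\in C([s,+\infty);X)$ and $u(s)=u_0$. Since \eqref{kato0} passes to the limit, $u$ is compatible with every $u_m$.

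All this applies in particular to the $u_m$ themselves. Let $\G$ be the admissible field which Proposition \ref{p:gen} associates with them. By part (iii), $u$ is a $\G$-entropy solution. So $S^\G_{s,\cdot}u_0$ is the only cluster point, and the whole subsequence converges to it.
\end{proof}

\end{document}
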